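\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathsf F}
\newcommand{\Q}{\mathsf Q}
\newcommand{\rG}{\mathsf G}
\newcommand{\rV}{\mathsf V}
\newcommand{\rE}{\mathsf E}
\newcommand{\gE}{[\mathsf E]}
\newcommand{\En}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\sH}{\mathscr H}
\newcommand{\WDLSF}{\mathsf{WDLSF}}
\newcommand{\FDLSF}{\mathsf{FDLSF}}
\newcommand{\WSF}{\mathsf{WSF}}
\newcommand{\FSF}{\mathsf{FSF}}
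\newcommand{\hol}{\mathrm{hol}_h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Uniqueness of determinantal linear spanning forests]{A holonomic criterion for the uniqueness of determinantal linear spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the wired and free determinantal linear spanning forests to coincide, for any unitary local system over any infinite, connected, locally finite weighted graph. The condition compares the capacity of a set of vertices with a modulus built from the holonomy of loops. It replaces the sufficient condition of Kassel and L\'evy, which was a uniform holonomic spectral gap.

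We deduce that the two forests coincide for every stationary fully twisted local system, even when the wired and free uniform spanning forests of the graph differ. On $\Z^d$ with $d\geq 3$, they coincide if and only if the first eigenvalue of a box not accounted for by horizontal sections is much larger than the inverse of the volume. They differ for every non-flat connection with curvature in $\ell^{2d/(d+2)}$, and this exponent is optimal.

We also prove exponential decay of the Green function and of quenched correlations in the absence of a spectral gap. This applies to lattice Yang--Mills connections in every dimension $d\geq2$ and at every coupling.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

In this paper, we characterize the local systems over an infinite graph whose wired and free determinantal linear spanning forests are equal.

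The determinantal linear spanning forest (DLSF) was introduced by Kassel and L\'evy \cite{KL} as the counterpart of the uniform spanning tree in the presence of a gauge field. It is a random choice of a subspace $\Q_e$ in the fibre over each edge. On an infinite graph, wired and free boundary conditions produce two measures, $\WDLSF$ and $\FDLSF$. For the trivial line bundle, these are the wired and free uniform spanning forests $\WSF$ and $\FSF$ of \cite{BLPS}.

The main infinite-volume theorem of Kassel and L\'evy \cite[Theorem 1.5]{KL} assumes a \emph{uniform holonomic spectral gap}, a uniform lower bound on the twisting of loops at all vertices. It concludes that the twisted Laplacian has a spectral gap, that $\WDLSF=\FDLSF$, and that the Green function and the correlations decay exponentially. They also show that the two measures agree on recurrent graphs, and that they differ on transient Liouville graphs when the connection is not flat but is flat outside a finite set \cite[Theorems 9.11 and 9.12]{KL}. The general case is left open in \cite[Section 9.2]{KL}. For cycle-rooted spanning forests, which correspond to rank $1$, Constantin \cite{Con} had earlier obtained uniqueness and exponential decay from uniform bounds on the weights of cycles.

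We settle the general case of the uniqueness problem, and we remove the spectral gap from the theorem on decay. The results of \cite{KL} on finite graphs are not revisited here.

\subsection{The holonomic modulus}

Let $\rG=(\rV,\rE)$ be an infinite, connected, locally finite graph, with positive weights $x_e$ on its set $\gE$ of unoriented edges. Let $(\F,h)$ be a unitary local system of rank $N$ over $\K=\R$ or $\C$. We denote by $n$ the real dimension of its fibres, and by $\hol(p)$ the holonomy along a path $p$. The local system is \emph{fully twisted} if it has no non-zero horizontal section. In general, it is the orthogonal sum of a flat part and a fully twisted part.

A \emph{metric} is a function $\rho:\gE\to[0,\infty)$. The length $\rho(p)$ of a path is the sum of $\rho$ over its edges, counted with multiplicity, and we set $\area(\rho)=\sum_{e\in\gE}x_e\rho_e^2$.

\begin{definition}
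A vertex $v$ is \emph{$\rho$-untwisted} if there is a unit vector $\xi\in\F_v$ such that
\begin{equation}\label{eq:untwisted}
|\hol(\gamma)\xi-\xi|\leq\rho(\gamma)\quad\text{for every loop $\gamma$ based at $v$.}
\end{equation}
The \emph{holonomic modulus} of a set $A\subseteq\rV$ is
\[\Mod_h(A)=\inf\{\area(\rho):\text{every vertex of $A$ is $\rho$-untwisted}\}\in[0,\infty].\]
\end{definition}

In rank $1$, one minimizes the area among metrics for which each loop $\gamma$ meeting $A$ has length at least $|\hol(\gamma)-1|$. The definition is modelled on Duffin's extremal length \cite{Duf}, see also \cite{ABPPW}. Metrics of finite area were used to detect scalar harmonic functions by Benjamini and Schramm \cite{BS}.

We compare the modulus with the usual capacity, which does not involve the connection. For finite $A$, $\capa(A)$ is the effective conductance from $A$ to infinity. For infinite $A$, it is the supremum of the capacities of the finite subsets of $A$. Our main result is the following.

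\begin{theorem}\label{thm:main}
For a fully twisted local system, the following assertions are equivalent.
\begin{enumerate}[\indent 1.]
\item $\WDLSF=\FDLSF$.
\item For all $A\subseteq\rV$, one has $\capa(A)\leq n\Mod_h(A)$.
\item Every set of finite holonomic modulus has finite capacity.
\end{enumerate}
If the weighted graph is transient, they are also equivalent to the next one.
\begin{enumerate}[\indent 1.]
\setcounter{enumi}{3}
\item Every set of finite holonomic modulus is almost surely visited only finitely many times by the random walk.
\end{enumerate}
For an arbitrary local system, $\WDLSF=\FDLSF$ if and only if its fully twisted part satisfies these assertions and, in addition, either its flat part is zero or $\WSF=\FSF$.
\end{theorem}

The three results of \cite{KL} on uniqueness recalled above are special cases, and the Liouville assumption is not needed (Section \ref{sec:consequences}). The main step of the proof turns a vector satisfying \eqref{eq:untwisted} into a global section whose differential is bounded by $\sqrt n\rho$.

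\subsection{Stationary local systems}

Consider a random weighted graph with a local system and a root $X_0$. Following Benjamini and Curien \cite{BC}, call it \emph{stationary} if its law, up to isomorphism, is unchanged when the root is moved by one step of the random walk. A random connection with invariant law on a Cayley graph is an example.

\begin{theorem}\label{thm:stationary}
For a stationary local system, almost surely, $\WDLSF=\FDLSF$ if and only if the local system is fully twisted or $\WSF=\FSF$.
\end{theorem}

There is no assumption of amenability, mixing or integrability. In particular, the two measures agree almost surely for every translation invariant random connection on $\Z^d$.

\subsection{The hypercubic lattice}

Give unit weights to the edges of $\Z^d$. Let $\mu_1(L)\leq\mu_2(L)\leq\cdots$ be the eigenvalues of the twisted Laplacian of the subgraph induced by $\Lambda_L=\{-L,\ldots,L\}^d$. Let $\kappa(v)$ be the maximum of $\|\hol(\partial P)-\id\|$ over the plaquettes $P$ containing $v$. Finally, let $k$ be the dimension of the space of horizontal sections, and $r$ that of the space of harmonic sections of finite energy.

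\begin{theorem}\label{thm:lattice}
Let $(\F,h)$ be a local system of rank $N$ over $\Z^d$, with $d\geq3$.
\begin{enumerate}[\indent 1.]
\item One has $r\leq N$. As $L\to\infty$, the sequence $L^d\mu_j(L)$ is bounded if $j\leq r$, and tends to infinity if $j>r$. In particular,
\[\WDLSF=\FDLSF\iff L^d\mu_{k+1}(L)\to\infty.\]
\item If $(\F,h)$ is fully twisted, then $\WDLSF=\FDLSF$ if and only if $\Mod_h(\Z^d)=\infty$.
\item If $\kappa\in\ell^{2d/(d+2)}$, then $r=N$. Hence $\WDLSF\neq\FDLSF$ unless $(\F,h)$ is flat.
\end{enumerate}
The exponent is optimal: there is a non-flat $\mathrm U(1)$ connection with $\kappa\in\ell^s$ for all $s>2d/(d+2)$ and $\WDLSF=\FDLSF$.
\end{theorem}

The third assertion was known for connections that are flat outside a box \cite[Proposition 9.15]{KL}. It is in the spirit of Uhlenbeck's theorem \cite{Uhl}, which derives a good gauge from an integral bound on the curvature.

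\subsection{Decay of correlations}

For a fully twisted local system, let $G_h$ be the wired Green function, and let $K_{e,e'}$ be the blocks of the correlation kernel of $\WDLSF$. Both are defined in Section \ref{sec:decay}. For distinct edges, the covariance of $\dim\Q_e$ and $\dim\Q_{e'}$ is minus the squared Hilbert--Schmidt norm of $K_{e,e'}$. Given a metric $\sigma$, we write $\dist_\sigma$ for the infimum of the lengths of the paths joining two sets of vertices, an edge being identified with the set of its endpoints.

\begin{theorem}\label{thm:decay}
Let $(\F,h)$ be fully twisted, and let $m:\rV\to[0,\infty)$ satisfy $\sum_{v\in A}m(v)\leq\Mod_h(A)$ for all $A\subseteq \rV$. Then every section $f$ satisfies
\begin{equation}\label{eq:hardy}
\sum_{v\in\rV}m(v)|f(v)|^2\leq5\sum_{e\in\gE}x_e|d_hf(e)|^2.
\end{equation}
Moreover, if $\sigma$ is a metric such that $\sum_{e:\ol e=v}x_e(\cosh\sigma_e-1)\leq m(v)/10$ for all $v$, then
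\[\|K_{e,e'}\|^2\leq2\exp(-2\dist_\sigma(e,e'))\]
for all edges $e,e'$, and for all vertices $u,v$,
\[\|G_h(u,v)\|^2\leq2\,\|G_h(u,u)\|\,\|G_h(v,v)\|\exp(-2\dist_\sigma(u,v)).\]
\end{theorem}

The theorem of Kassel and L\'evy corresponds to the case where $m(v)$ is a constant multiple of the weighted degree $\lambda_v=\sum_{e:\ol e=v}x_e$. Here, $m$ may vanish on arbitrarily large regions. This allows us to treat Yang--Mills connections, whose study is proposed in the introduction of \cite{KL}.

\begin{theorem}\label{thm:YM}
Let $d\geq2$ and $a>0$. Let $\Gamma$ be a closed group of linear isometries of $\K^N$ with no non-zero fixed vector. Let $h$ be a random $\Gamma$-valued connection on $\Z^d$. Assume that the conditional law of each $h_e$, given the connection on all other unoriented edges, is at least $a$ times the Haar probability measure.

Then, almost surely, $h$ is fully twisted, its Laplacian has no spectral gap, and $\WDLSF=\FDLSF$. Moreover, there are $c,C>0$, depending only on $d,\Gamma,a$, such that for the graph distance,
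\[\E\|G_h(u,v)\|\leq C\exp(-c\dist(u,v)),\qquad\E\|K_{e,e'}\|\leq C\exp(-c\dist(e,e')).\]
\end{theorem}

The assumption holds for every Gibbs measure of lattice Yang--Mills theory with plaquette weight $\exp(\beta\re\mathrm{Tr}\,\hol(\partial P))$, for every $\beta\in\R$. Indeed, an edge lies in $2(d-1)$ plaquettes, so that one can take $a=\exp(-4(d-1)N|\beta|)$. The correlations in question are those of the forest given $h$, and we claim nothing about the correlations of $h$ itself. Related results are due to Zerner \cite{Zer}, for the scalar Green function in an independent random potential, and to Erd\H os and Hasler \cite{EH}, for localization with independent $\mathrm U(1)$ fluxes on $\Z^2$.

\subsection{Organization of the paper}

Section \ref{sec:energy} collects what we need about sections of finite energy. Theorem \ref{thm:main} is proved in Section \ref{sec:modulus}, Theorem \ref{thm:stationary} in Section \ref{sec:stationary}, and Theorem \ref{thm:lattice} in Section \ref{sec:lattice}. Section \ref{sec:decay} contains the proofs of Theorems \ref{thm:decay} and \ref{thm:YM}.

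\section{Sections of finite energy}\label{sec:energy}

\subsection{The setting}

We follow the notation of \cite{KL}. An oriented edge $e$, from $\ul e$ to $\ol e$, carries a linear isometry $h_e:\F_{\ul e}\to\F_{\ol e}$, with $h_{e^{-1}}=h_e^{-1}$. The holonomy along $p=(e_1,\ldots,e_j)$ is $\hol(p)=h_{e_j}\cdots h_{e_1}$. Identifying the fibre over $e$ with $\F_{\ol e}$, the differential of a section $f$ is $d_hf(e)=f(\ol e)-h_ef(\ul e)$, and $f$ is horizontal if $d_hf=0$. The triangle inequality gives
\begin{equation}\label{eq:basic}
\big||f(\ol e)|-|f(\ul e)|\big|\leq|d_hf(e)|\quad\text{and}\quad|f(v)-\hol(p)f(u)|\leq\sum_{e\in p}|d_hf(e)|
\end{equation}
for every edge $e$ and every path $p$ from $u$ to $v$. We set
\[\En(f,g)=\sum_{e\in\gE}x_e\langle d_hf(e),d_hg(e)\rangle,\qquad\En(f)=\En(f,f).\]
The Laplacian is defined by $\En(g,f)=\sum_v\langle g(v),\Delta_hf(v)\rangle$ for all finitely supported $g$.

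Fix a vertex $o$. The sections of finite energy form a Hilbert space $\bD(\F)$, with squared norm $\En(f)+|f(o)|^2$, on which evaluations are continuous by \eqref{eq:basic}. Let $\bD_0(\F)$ be the closure of the space of finitely supported sections, and let $\sH_h=\{f\in\bD(\F):\Delta_hf=0\}$. For real functions, that is, for the trivial real line bundle, we write $\bD$ and $\bD_0$. The capacity of a finite set $A$ is
\[\capa(A)=\inf\{\En(\varphi):\varphi\text{ is a finitely supported real function, }\varphi\geq1\text{ on }A\}.\]
Let $(X_j)_{j\geq0}$ be the random walk started at $o$, which crosses edges with probabilities proportional to their weights. If it is recurrent, then all capacities vanish. If it is transient, then $\capa(\{o\})>0$ and $1\notin\bD_0$, see \cite[Chapters 2 and 9]{LP}.

We use the following known results.
\begin{enumerate}[\indent (A)]
\item \cite[Theorem 9.3, Definition 10.1, Proposition 10.2]{KL} The kernel of $\WDLSF$ is the orthogonal projection on the closure $\bigstar_h$ of the space of differentials of finitely supported sections. That of $\FDLSF$ is the projection on $\bigstar_h\oplus d_h\sH_h$. The two measures are equal if and only if $\sH_h=\ker d_h$.
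\item \cite[Sections 3.1 and 3.2]{KL} A local system is the orthogonal sum of a flat one, which is isomorphic to a trivial one, and a fully twisted one. Given a vertex $v$, a local system is fully twisted if and only if no non-zero vector of $\F_v$ is fixed by the holonomy of all loops based at $v$.
\item \cite{ALP}, \cite[Theorem 9.11]{LP} If the graph is transient and $\varphi\in\bD$, then $\varphi(X_j)$ converges almost surely and in $L^2$, and the limit is almost surely zero if and only if $\varphi\in\bD_0$.
\end{enumerate}
In the scalar case, (A) says that $\WSF=\FSF$ if and only if all harmonic functions of finite energy are constant \cite{BLPS}.

\subsection{Sections that vanish at infinity}

\begin{lemma}\label{lem:limit}
A pointwise limit of elements of $\bD_0(\F)$ with bounded energies belongs to $\bD_0(\F)$.
\end{lemma}

\begin{proof}
The sequence is bounded in the Hilbert space $\bD_0(\F)$, so that a subsequence converges weakly there. Evaluations being continuous, the weak limit is the pointwise limit.
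\end{proof}

The next lemma says that whether a section of finite energy lies in $\bD_0(\F)$ depends only on its norm. It is a variant of the ideal property that Lenz, Schmidt and Wirth \cite{LSW} use to compare magnetic and scalar forms on $\ell^2$ spaces.

\begin{lemma}\label{lem:ideal}
For $f\in\bD(\F)$ and $t>0$, set $A_t=\{v:|f(v)|\geq t\}$. The following are equivalent.
\begin{enumerate}[\indent 1.]
\item $f\in\bD_0(\F)$.
\item $|f|\in\bD_0$.
\item $\capa(A_t)\leq\En(f)/t^2$ for all $t>0$.
\item $\capa(A_t)<\infty$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
That 1 implies 2 follows from \eqref{eq:basic} and Lemma \ref{lem:limit}. Assume 2, and let $\varphi_j$ be finitely supported functions converging to $|f|$ in $\bD$. If $B\subseteq A_t$ is finite and $0<s<t$, then $\varphi_j/s\geq1$ on $B$ for large $j$. Thus $\capa(B)\leq\En(|f|)/s^2\leq\En(f)/s^2$. This gives 3, which implies 4.

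Assume 4. In each fibre, let $\pi_s$ be the nearest point projection on the closed ball of radius $s$ centred at $0$. The maps $\pi_s$ and $\id-\pi_s$ are $1$-Lipschitz and commute with parallel transport. Moreover,
\begin{equation}\label{eq:radial}
|\pi_s\xi-\pi_{s'}\xi'|\leq|\xi-\xi'|+|s-s'|.
\end{equation}
Fix $t,M>0$. The section $f_t=f-\pi_tf$ vanishes outside $A_t$, and $\En(f_t)\leq\En(f)$. Let $(B_j)$ be finite sets increasing to $A_t$. Choose finitely supported functions $\varphi_j$ with values in $[0,1]$, equal to $1$ on $B_j$, and with $\En(\varphi_j)\leq\capa(A_t)+1$. The sections $v\mapsto\pi_{M\varphi_j(v)}f_t(v)$ are finitely supported, have bounded energies by \eqref{eq:radial}, and converge pointwise to $\pi_Mf_t$. Therefore $\pi_Mf_t\in\bD_0(\F)$. This section has energy at most $\En(f)$, and tends pointwise to $f$ as $t\to0$ and $M\to\infty$. A second application of Lemma \ref{lem:limit} gives 1.
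\end{proof}

Applied to the constant function $1$, the lemma shows that $\capa(\rV)=\infty$ on a transient graph.

\begin{lemma}[Royden decomposition]\label{lem:royden}
Assume that the graph is transient or that $(\F,h)$ is fully twisted. Then $(\bD_0(\F),\En)$ is a Hilbert space, and $\bD(\F)=\bD_0(\F)\oplus\sH_h$.
\end{lemma}

\begin{proof}
We claim that $|f(o)|^2\leq C\En(f)$ on $\bD_0(\F)$. In the transient case, Lemma \ref{lem:ideal} gives this with $C=1/\capa(\{o\})$. In the fully twisted case, by (B) and finite dimension, finitely many loops $\gamma_i$ based at $o$ have no common non-zero fixed vector. Then $|\xi|\leq C'\sum_i|\hol(\gamma_i)\xi-\xi|$ on $\F_o$, and the claim follows from \eqref{eq:basic}.

The first assertion follows. By the Riesz representation theorem, each $f\in\bD(\F)$ is uniquely the sum of an element of $\bD_0(\F)$ and a section that is $\En$-orthogonal to $\bD_0(\F)$, that is, harmonic.
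\end{proof}

Together with (A), this shows that for a fully twisted local system,
\begin{equation}\label{eq:reduction}
\WDLSF=\FDLSF\iff\sH_h=\{0\}\iff\bD(\F)=\bD_0(\F).
\end{equation}

\section{The holonomic modulus}\label{sec:modulus}

\subsection{From loops to sections}

Let $f$ be a section and $t>0$. By \eqref{eq:basic}, each vertex $v$ with $|f(v)|\geq t$ is untwisted for the metric $|d_hf|/t$, with $\xi=f(v)/|f(v)|$. Hence
\begin{equation}\label{eq:weak}
\Mod_h(\{|f|\geq t\})\leq\En(f)/t^2.
\end{equation}

We need to go in the opposite direction. It is not enough to transport $\xi$ along a spanning tree, because the differential on a remaining edge is then only bounded by the length of a whole loop. Instead, we apply McShane's extension formula \cite{McS} to a scalar function on the bundle of unit spheres. We then project on linear functions in each fibre, as in the classical estimate of the projection constant of a Euclidean space \cite{Gru}. Both operations commute with parallel transport.

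\begin{proposition}[Twisted Lipschitz extension]\label{prop:extension}
Let $\rho$ be a metric, and let $\xi\in\F_v$ be a unit vector satisfying \eqref{eq:untwisted}. There is a section $f$ such that $f(v)=\xi$ and $|d_hf(e)|\leq\sqrt n\,\rho_e$ for every edge $e$.
\end{proposition}

\begin{proof}
For each vertex $u$, let $S_u$ be the unit sphere of $\F_u$, with its uniform probability measure ${\rm d}\eta$. For $\eta\in S_u$, define
\[\Phi_u(\eta)=\inf\big\{\re\langle\xi,\hol(p)\eta\rangle+\rho(p):p\text{ is a path from $u$ to $v$}\big\}.\]
This is a finite, $1$-Lipschitz function of $\eta$. Placing $e$ or $e^{-1}$ at the beginning of a path shows that
\begin{equation}\label{eq:Phi}
|\Phi_{\ol e}(h_e\eta)-\Phi_{\ul e}(\eta)|\leq\rho_e\quad\text{for all }\eta\in S_{\ul e}.
\end{equation}
If $\gamma$ is a loop based at $v$ and $\eta\in S_v$, then \eqref{eq:untwisted} applied to $\gamma^{-1}$ gives
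\[\re\langle\xi,\hol(\gamma)\eta\rangle+\rho(\gamma)=\re\langle\hol(\gamma^{-1})\xi,\eta\rangle+\rho(\gamma)\geq\re\langle\xi,\eta\rangle,\]
with equality for the constant loop. Thus $\Phi_v(\eta)=\re\langle\xi,\eta\rangle$. Now set
\[f(u)=n\int_{S_u}\Phi_u(\eta)\,\eta\;{\rm d}\eta.\]
By rotation invariance, $\int_{S_u}\re\langle\zeta,\eta\rangle\,\eta\,{\rm d}\eta=\zeta/n$ for all $\zeta\in\F_u$. In particular, $f(v)=\xi$. Since $h_e$ preserves the uniform measures,
\[h_e^{-1}d_hf(e)=n\int_{S_{\ul e}}\big(\Phi_{\ol e}(h_e\eta)-\Phi_{\ul e}(\eta)\big)\,\eta\;{\rm d}\eta.\]
By \eqref{eq:Phi} and the Cauchy--Schwarz inequality, the real inner product of this vector with a unit vector $\zeta$ is at most $n\rho_e\big(\int(\re\langle\zeta,\eta\rangle)^2\,{\rm d}\eta\big)^{1/2}=\sqrt n\,\rho_e$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\F,h)$ be fully twisted, and assume 1. Let $\rho$ be a metric of finite area for which all vertices of a non-empty set $A$ are untwisted. For each $v\in A$, Proposition \ref{prop:extension} gives a section $f_v$ with $|f_v(v)|=1$ and $|d_hf_v|\leq\sqrt n\rho$. It has finite energy, so that $|f_v|\in\bD_0$ by \eqref{eq:reduction} and Lemma \ref{lem:ideal}. For finite non-empty $B\subseteq A$, set
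\[\varphi_B=\min\Big(1,\max_{v\in B}|f_v|\Big).\]
This function varies by at most $\sqrt n\rho_e$ along each edge $e$. Hence $\En(\varphi_B)\leq n\area(\rho)$, whatever the size of $B$. Since $0\leq\varphi_B\leq\sum_{v\in B}|f_v|\in\bD_0$, the fourth condition of Lemma \ref{lem:ideal} shows that $\varphi_B\in\bD_0$.

Let $B$ increase to $A$. By Lemma \ref{lem:limit}, the limit $\varphi$ belongs to $\bD_0$. It equals $1$ on $A$, and $\En(\varphi)\leq n\area(\rho)$. Lemma \ref{lem:ideal} now gives $\capa(A)\leq n\area(\rho)$, which proves 2, hence 3. On a transient graph, $\varphi(X_j)\to0$ almost surely by (C), which proves 4.

Conversely, let $f\in\bD(\F)$. By \eqref{eq:weak}, the sets $\{|f|\geq t\}$ have finite modulus. Under assertion 3, they have finite capacity. Under assertion 4, on a transient graph, $|f(X_j)|\to0$ almost surely, so that $|f|\in\bD_0$ by (C). In both cases $f\in\bD_0(\F)$ by Lemma \ref{lem:ideal}, and \eqref{eq:reduction} gives 1.

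Finally, for an arbitrary local system, the equality $\sH_h=\ker d_h$ can be checked separately on the two summands given by (B). On a non-zero trivial local system, it says that all scalar harmonic functions of finite energy are constant, that is, $\WSF=\FSF$.
\end{proof}

\subsection{First consequences}\label{sec:consequences}

On a recurrent graph, capacities vanish and $\WSF=\FSF$. We thus recover \cite[Theorem 9.11]{KL}.

Let us next consider a uniform holonomic spectral gap, in its more general form \cite[Definition 9.9]{KL}. It provides loops $\gamma_{v,i}$ based at each vertex $v$, and constants $C_1,C_2,C_3$. Let $\Pi_{v,i}$ be the orthogonal projection on the range of $\hol(\gamma_{v,i})-\id$, and set $\ell(\gamma)=\sum_{e\in\gamma}x_e^{-1}$. Two of the conditions say that for all $\xi\in\F_v$,
\[|\xi|^2\leq C_3\sum_i|\Pi_{v,i}\xi|^2\quad\text{and}\quad|\Pi_{v,i}\xi|^2\leq\frac{C_1}{\ell(\gamma_{v,i})}|\hol(\gamma_{v,i})\xi-\xi|^2.\]
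The third says that the number of crossings of any edge by the loops $\gamma_{v,i}$, each counted with weight $\lambda_v$, is at most $C_2$. If $v$ is $\rho$-untwisted, then by the Cauchy--Schwarz inequality,
\[1\leq C_1C_3\sum_i\frac{\rho(\gamma_{v,i})^2}{\ell(\gamma_{v,i})}\leq C_1C_3\sum_i\sum_{e\in\gamma_{v,i}}x_e\rho_e^2.\]
Multiplying by $\lambda_v$ and summing over $v\in A$, we obtain the second inequality in
\[\capa(A)\leq\sum_{v\in A}\lambda_v\leq C_1C_2C_3\Mod_h(A).\]
The first is obtained by using indicator functions in the definition of the capacity. Thus \cite[Theorem 1.5]{KL} follows from Theorem \ref{thm:main}, and from Theorem \ref{thm:decay} with $m=\lambda/(C_1C_2C_3)$ and $\sigma$ constant.

In the direction of non-uniqueness, we obtain the following.

\begin{corollary}
Let $(\F,h)$ be a non-flat local system over a transient graph. Assume either that it becomes flat when a finite set $B$ of edges is deleted, or that $\sum_ex_e\|h_e-h'_e\|^2<\infty$ for some flat connection $h'$ on $\F$. Then $\WDLSF\neq\FDLSF$.
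\end{corollary}

\begin{proof}
Take $\rho=2\cdot\mathbf 1_B$ in the first case, and $\rho_e=\|h_e-h'_e\|$ in the second. Then $\|\hol(\gamma)-\id\|\leq\rho(\gamma)$ for every loop. The fully twisted part is non-zero, and for this part $\rV$ has finite modulus, whereas $\capa(\rV)=\infty$.
\end{proof}

\section{Stationary local systems}\label{sec:stationary}

A uniform holonomic spectral gap asks for twisting near every vertex. We show that it is enough for the random walk to meet some fixed amount of twisting infinitely often.

Let $(\F,h)$ be fully twisted. Define the \emph{twisting scale} $\tau(v)$ as the least integer $M\geq1$ with the following property: for every unit vector $\xi\in\F_v$, there is a loop $\gamma$ based at $v$, with at most $M$ edges, all of weight at least $1/M$, such that $|\hol(\gamma)\xi-\xi|\geq1/M$. It is finite, by (B) and the compactness of the unit sphere.

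\begin{proposition}\label{prop:scale}
If $(\F,h)$ is fully twisted and $\liminf_j\tau(X_j)<\infty$ almost surely, then $\WDLSF=\FDLSF$.
\end{proposition}

\begin{proof}
We may assume that the graph is transient. Let $f\in\bD(\F)$. If $\tau(v)\leq M$, then \eqref{eq:basic} gives
\[|f(v)|^2\leq M^5\max\big\{x_e|d_hf(e)|^2:\dist(v,e)\leq M\big\}.\]
The energy is finite and the graph is locally finite, so that for fixed $M$, the right-hand side tends to $0$ as $v$ leaves every finite set. Hence $\liminf_j|f(X_j)|=0$ almost surely. By (C), the sequence $|f(X_j)|$ converges, so that its limit is zero and $|f|\in\bD_0$. Lemma \ref{lem:ideal} and \eqref{eq:reduction} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Let $\tau$ be the twisting scale of the fully twisted part, which is equal to $1$ if this part is zero. Under the joint law of the local system and the walk, the variables $\tau(X_j)$ all have the same distribution. Therefore
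\[\P(\tau(X_j)\leq M\text{ for infinitely many }j)\geq\P(\tau(X_0)\leq M),\]
which tends to $1$ as $M\to\infty$. By Fubini's theorem, Proposition \ref{prop:scale} almost surely applies to the fully twisted part. The result follows from the last assertion of Theorem \ref{thm:main}.
\end{proof}

\section{The hypercubic lattice}\label{sec:lattice}

In this section, $d\geq3$ and $2^*=2d/(d-2)$. We write $\epsilon_1,\ldots,\epsilon_d$ for the canonical basis of $\Z^d$, and $\En_L$ for the energy on the edges of $\Lambda_L$. The letters $c,C$ denote positive constants that depend only on $d$.

We use two classical inequalities, which follow from their continuous versions \cite[Chapters 4 and 8]{LL} by interpolating functions on the lattice. The Poincar\'e--Sobolev inequality states that a real function $\varphi$ on $\Lambda_L$, with mean $\bar\varphi_L$, satisfies
\begin{equation}\label{eq:sobolev}
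\|\varphi-\bar\varphi_L\|_{\ell^{2^*}(\Lambda_L)}\leq C\En_L(\varphi)^{1/2}.
\end{equation}
The Hardy--Littlewood--Sobolev inequality states that, with $I(u)=(1+|u|)^{1-d}$,
\begin{equation}\label{eq:HLS}
\|I*\varphi\|_{\ell^2(\Z^d)}\leq C\|\varphi\|_{\ell^{2d/(d+2)}(\Z^d)}.
\end{equation}

\subsection{Eigenvalues of boxes}

\begin{proof}[Proof of assertions 1 and 2 of Theorem \ref{thm:lattice}]
Let $\varphi\in\bD$. By \eqref{eq:sobolev}, the numbers $\varphi(0)-\bar\varphi_L$ are bounded. Passing to a subsequence along which they converge, we see that $\varphi$ differs from a constant by an element of $\ell^{2^*}$. Thus, for $f\in\bD(\F)$, the function $|f|$ has a limit at infinity. By (C) and Lemma \ref{lem:ideal}, this limit is zero if and only if $f\in\bD_0(\F)$.

By polarization, $\langle f,g\rangle_\infty=\lim_{v\to\infty}\langle f(v),g(v)\rangle$ exists for all $f,g\in\bD(\F)$. By Lemma \ref{lem:royden}, it is an inner product on $\sH_h$. A finite orthonormal family for this inner product takes linearly independent values at all distant vertices, so that $r\leq N$.

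Take an orthonormal basis of $\sH_h$. Its Gram matrix for the uniform probability measure on $\Lambda_L$ tends to the identity, and its energies on $\Lambda_L$ are bounded. By the min-max principle, $L^d\mu_j(L)$ is bounded for $j\leq r$.

Conversely, assume that $|\Lambda_L|\mu_j(L)\leq M$ for infinitely many $L$. For these $L$, let $f_1^L,\ldots,f_j^L$ be the first $j$ eigensections, orthonormal for the uniform probability measure on $\Lambda_L$. For a unit vector $\alpha\in\K^j$, the section $f^L_\alpha=\sum_i\alpha_if_i^L$ has mean square $1$ and energy at most $M$. Let $b_L$ be the mean of $|f_\alpha^L|$. By \eqref{eq:sobolev} and H\"older's inequality,
\[\big\||f^L_\alpha|-b_L\big\|_{\ell^{2^*}(\Lambda_L)}\leq C\sqrt M,\qquad|1-b_L|\leq C\sqrt M\,|\Lambda_L|^{-1/2^*}.\]
In particular, the sections $f_i^L$ are uniformly bounded, and along a subsequence they converge pointwise to sections $f_i$. By Fatou's lemma, for every unit vector $\alpha$, the section $f_\alpha=\sum_i\alpha_if_i$ has finite energy and $|f_\alpha|-1\in\ell^{2^*}$. Thus $f_\alpha\notin\bD_0(\F)$. It follows that $j\leq\dim\bD(\F)/\bD_0(\F)=r$. Since the two measures agree exactly when $r=k$, assertion 1 is proved.

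Let now $(\F,h)$ be fully twisted. If the measures agree, then $n\Mod_h(\Z^d)\geq\capa(\Z^d)=\infty$. If they differ, there is $f\in\sH_h$ such that $|f|\to2$ at infinity. Let $B$ be the finite set of edges with an endpoint in $\{|f|<1\}$. All vertices are untwisted for the metric $|d_hf|+2\cdot\mathbf 1_B$, which has finite area.
\end{proof}

\subsection{Summable curvature}

Let $p$ be a path from $u$ to $v$, and let $e=(u,u+\epsilon_i)$ and $e'=(v,v+\epsilon_i)$. Then
\begin{equation}\label{eq:ladder}
\|h_{e'}\hol(p)-\hol(p+\epsilon_i)h_e\|\leq\sum_{w\in p}\kappa(w),
\end{equation}
where the sum is over the vertices of $p$. Indeed, if $p$ is a single edge, the left-hand side is zero when $p$ is parallel to $\epsilon_i$, and otherwise equals $\|\hol(\partial P)-\id\|$ for a plaquette $P$ containing $u$. The general case follows by telescoping.

\begin{proof}[Proof of assertion 3 of Theorem \ref{thm:lattice}]
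Write $\|\kappa\|$ for the norm of $\kappa$ in $\ell^{2d/(d+2)}$. By assertion 1, it is enough to show that $L^d\mu_N(L)$ is bounded. We construct a frame whose differential is controlled in $\ell^1$, and then smooth it to obtain a control in $\ell^2$.

\smallskip
$\bullet$ For $y,v\in\Lambda_{2L}$, let $p_{y,v}$ be the shortest path from $y$ to $v$ which adjusts the coordinates in the order $1,\ldots,d$. Set $g_y(v)=\hol(p_{y,v}):\F_y\to\F_v$. Consider an edge $e=(v,v+\epsilon_i)$ of $\Lambda_{2L}$, and the vertex $u=(v_1,\ldots,v_i,y_{i+1},\ldots,y_d)$. The differential of $g_y$ vanishes on $(u,u+\epsilon_i)$. Moreover, the part of $p_{y,v+\epsilon_i}$ after $u+\epsilon_i$ is the translate of the part of $p_{y,v}$ after $u$. Hence \eqref{eq:ladder} gives
\[\|d_hg_y(e)\|\leq\sum_{w\in p_{y,v}}\kappa(w).\]
If a given vertex $w$ lies on the $i$-th leg of $p_{y,v}$, then $d-1$ of the $2d$ coordinates of $(y,v)$ are determined. Thus $w\in p_{y,v}$ for at most $CL^{d+1}$ pairs $(y,v)$. Averaging over $y$ and using H\"older's inequality, we find a vertex $y$ such that $g=g_y$ satisfies
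\begin{equation}\label{eq:l1}
\sum_{e\subset\Lambda_{2L}}\|d_hg(e)\|\leq CL\sum_{w\in\Lambda_{2L}}\kappa(w)\leq CL^{d/2}\|\kappa\|.
\end{equation}

$\bullet$ For $z\in\Lambda_L$, choose a shortest lattice path $q_z$ from $0$ to $z$ that stays within distance $C$ of the segment $[0,z]$. If $u\in q_z$ and $|u|$ is larger than a suitable constant, then $u=tz+O(1)$ with $t\geq c|u|/L$. In this case $z$ lies within distance $CL/|u|$ of the line $\R u$, and $|u|\leq CL$. Therefore, for every $u$, the proportion of those $z\in\Lambda_L$ such that $u\in q_z$ is at most $CI(u)$.

For $v\in\Lambda_L$, define
\[f(v)=\frac1{|\Lambda_L|}\sum_{z\in\Lambda_L}\hol(v+q_z)^{-1}g(v+z):\F_y\to\F_v.\]
For an edge $e=(v,v+\epsilon_i)$ of $\Lambda_L$, we apply \eqref{eq:ladder} to the paths $v+q_z$, and then \eqref{eq:l1}, to get
\[\|d_hf(e)\|\leq\frac1{|\Lambda_L|}\sum_{z\in\Lambda_L}\Big(\|d_hg(e+z)\|+\sum_{u\in q_z}\kappa(v+u)\Big)\leq CL^{-d/2}\|\kappa\|+C(I*\kappa)(v).\]
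By \eqref{eq:HLS}, it follows that $\En_L(f\xi)\leq C\|\kappa\|^2$ for every unit vector $\xi\in\F_y$.

\smallskip
$\bullet$ It remains to check that the sections $f\xi$ are not small. The paths $v+q_z$ lie in $\Lambda_{2L}$ and have at most $dL$ edges. By \eqref{eq:basic} and \eqref{eq:l1},
\[\sum_{v\in\Lambda_L}\|f(v)-g(v)\|\leq dL\sum_{e\subset\Lambda_{2L}}\|d_hg(e)\|\leq CL^{1+d/2}\|\kappa\|,\]
which is $o(L^d)$ because $d\geq3$. Since $g(v)$ is an isometry, $|f(v)\xi|^2\geq1-2\|f(v)-g(v)\|$. For large $L$, we thus have $\sum_{v\in\Lambda_L}|f(v)\xi|^2\geq|\Lambda_L|/2$ for all unit vectors $\xi$. The min-max principle gives $L^d\mu_N(L)\leq C\|\kappa\|^2$.
\end{proof}

\subsection{An example at the critical exponent}

\begin{proof}[End of the proof of Theorem \ref{thm:lattice}]
Set $\theta(v)=(1+|v|^2)^{-d/4}$. On the trivial complex line bundle, let $h_e=\exp({\rm i}\theta(v))$ for $e=(v,v+\epsilon_2)$, and let $h_e=1$ on the edges not parallel to $\epsilon_2$. Then $\kappa(v)\leq C(1+|v|)^{-(d+2)/2}$, so that $\kappa\in\ell^s$ for all $s>2d/(d+2)$.

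Let $R$ be a large power of $4$. For each vertex $w\in[R,2R)^d$, let $\gamma_w$ be the boundary of the square $w+[0,R]\epsilon_1+[0,R]\epsilon_2$. Its holonomy has argument
\[\sum_{t=0}^{R-1}\big(\theta(w+R\epsilon_1+t\epsilon_2)-\theta(w+t\epsilon_2)\big).\]
In each term, both points have norm of order $R$, and the squared norm of the first exceeds that of the second by at least $3R^2$. Each term therefore lies between $-CR^{-d/2}$ and $-cR^{-d/2}$. Since $R^{1-d/2}$ is small, we get $|\hol(\gamma_w)-1|\geq cR^{1-d/2}$. In particular, the local system is not flat and, having rank $1$, it is fully twisted.

Let $\rho$ be a metric for which all vertices are untwisted. The $R^d$ loops $\gamma_w$ lie in $[R,3R]^d$, and an edge belongs to at most $2R$ of them. Summing \eqref{eq:untwisted} over these loops, and then using the Cauchy--Schwarz inequality, we obtain
\[\sum_{e\subset[R,3R]^d}\rho_e\geq cR^{d/2},\qquad\sum_{e\subset[R,3R]^d}\rho_e^2\geq c.\]
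These boxes are disjoint for distinct powers of $4$, so that $\area(\rho)=\infty$. Thus $\Mod_h(\Z^d)=\infty$, and $\WDLSF=\FDLSF$ by assertion 2.
\end{proof}

\section{Decay of correlations without a spectral gap}\label{sec:decay}

Let $(\F,h)$ be fully twisted. By Lemma \ref{lem:royden}, $\bigstar_h=d_h\bD_0(\F)$. Let $K$ be the orthogonal projection on this subspace, in the space of $1$-forms with squared norm $\sum_{e\in\gE}x_e|\omega(e)|^2$. Its block $K_{e,e'}$ maps forms supported by $e'$ to forms supported by $e$.

For $\xi\in\F_v$, the section $G_h(\cdot,v)\xi$ is the unique $g\in\bD_0(\F)$ such that $\En(g,f)=\langle\xi,f(v)\rangle$ for all $f\in\bD_0(\F)$. In particular,
\begin{equation}\label{eq:diagonal}
\|G_h(v,v)\|=\sup\{|f(v)|^2:f\in\bD_0(\F),\ \En(f)\leq1\}.
\end{equation}

\subsection{Hardy and Agmon inequalities}

The first part of the next proof adapts Maz'ya's truncation method \cite{Maz} to sections. The second is Agmon's method \cite{Agm}. On graphs, it was developed with general Hardy weights by Keller and Pogorzelski \cite{KP}, and used for magnetic Laplacians, with a weight derived from local holonomies, by Colin de Verdi\`ere, Torki-Hamza and Truc \cite{CTT}.

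\begin{proof}[Proof of Theorem \ref{thm:decay}]
$\bullet$ For $t>0$, define in each fibre $\Psi_t(\xi)=\min(1,|\xi|^2/t^2)\,\xi/|\xi|$, with $\Psi_t(0)=0$. This Lipschitz map commutes with parallel transport. Its differential has norm $1/|\xi|$ if $|\xi|>t$, and $2|\xi|/t^2$ if $|\xi|<t$, or less. Hence
\[\int_0^\infty2t\,\|D\Psi_t(\xi)\|^2\,{\rm d}t\leq1+4=5.\]
Integrating along a segment and using the Cauchy--Schwarz inequality, we find
\[\int_0^\infty2t\,|\Psi_t(\xi)-\Psi_t(\xi')|^2\,{\rm d}t\leq5|\xi-\xi'|^2.\]
The section $\Psi_t(f)$ has norm $1$ on $A_t=\{|f|\geq t\}$. By the assumption on $m$ and \eqref{eq:weak},
\[\sum_vm(v)|f(v)|^2\leq\int_0^\infty2t\Mod_h(A_t)\,{\rm d}t\leq\int_0^\infty2t\,\En(\Psi_t(f))\,{\rm d}t\leq5\En(f).\]
This is \eqref{eq:hardy}.

\smallskip
$\bullet$ Let $f,g\in\bD_0(\F)$ be harmonic outside non-empty finite sets $S$ and $T$ respectively, and set $t=\dist_\sigma(S,T)$. We claim that
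\begin{equation}\label{eq:angle}
|\En(f,g)|^2\leq2\exp(-2t)\,\En(f)\,\En(g).
\end{equation}
Define $w(v)=\exp\min(t,\dist_\sigma(S,v))$. We have $|d_h(wf)(e)|\leq\exp(t)(|d_hf(e)|+\sigma_e|f(\ul e)|)$ and $\sigma_e^2\leq2(\cosh\sigma_e-1)$, so that $wf$ has finite energy by \eqref{eq:hardy}. Since $w$ is bounded, Lemma \ref{lem:ideal} gives $wf\in\bD_0(\F)$. Repeating the argument, we get $w^2f\in\bD_0(\F)$.

On each edge $e$, expanding the products gives
\begin{align*}
|d_h(wf)(e)|^2-\re\langle d_hf(e),d_h(w^2f)(e)\rangle&=(w(\ol e)-w(\ul e))^2\re\langle h_ef(\ul e),f(\ol e)\rangle\\
&\leq(\cosh\sigma_e-1)\big(|(wf)(\ul e)|^2+|(wf)(\ol e)|^2\big).
\end{align*}
Summing over the edges, and using the assumption on $\sigma$ and \eqref{eq:hardy}, we obtain
\[\En(wf)\leq\re\En(f,w^2f)+\tfrac1{10}\sum_vm(v)|(wf)(v)|^2\leq\re\En(f,w^2f)+\tfrac12\En(wf).\]
By density, $\En(f,f')=\sum_{v\in S}\langle\Delta_hf(v),f'(v)\rangle$ for all $f'\in\bD_0(\F)$. As $w=1$ on $S$, it follows that $\En(f,w^2f)=\En(f)$, and so $\En(wf)\leq2\En(f)$. Likewise, $w=\exp(t)$ on $T$, so that $\En(wf,g)=\exp(t)\En(f,g)$. The Cauchy--Schwarz inequality now gives \eqref{eq:angle}.

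\smallskip
$\bullet$ Let $\omega$ and $\omega'$ be unit $1$-forms supported by $e$ and $e'$. Write $K\omega=d_hf$ and $K\omega'=d_hg$, with $f,g\in\bD_0(\F)$. These sections have energy at most $1$ and are harmonic outside the endpoints of $e$ and $e'$ respectively. Since $(\omega,K\omega')=\En(f,g)$, the bound on $K_{e,e'}$ follows from \eqref{eq:angle}.

For the Green function, apply \eqref{eq:angle} to $f=G_h(\cdot,u)\xi$ and $g=G_h(\cdot,v)\xi'$, with $\xi,\xi'$ unit vectors. Then $\En(f,g)=\langle\xi,G_h(u,v)\xi'\rangle$, while $\En(f)\leq\|G_h(u,u)\|$ and $\En(g)\leq\|G_h(v,v)\|$.
\end{proof}

\subsection{Yang--Mills connections}

\begin{proof}[Proof of Theorem \ref{thm:YM}]
Constants now depend on $d,\Gamma,a$. By successive conditioning, the law of the connection on a finite set $B$ of edges, given the connection elsewhere, is at least $a^{|B|}$ times the Haar measure of $\Gamma^B$. Each non-empty open condition on a box therefore has a conditional probability bounded below, uniformly over translates. Almost surely, it is satisfied on infinitely many translates.

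In particular, there are arbitrarily large boxes on which all $h_e$ are arbitrarily close to the identity. A fixed vector multiplied by a slowly varying function supported in such a box has an arbitrarily small Rayleigh quotient. Thus there is no spectral gap.

\smallskip
$\bullet$ We bound the modulus from below. Lowering the dimension of the common fixed space one step at a time, we find $g_1,\ldots,g_N\in\Gamma$ and $\varepsilon>0$ such that $\max_i|g_i\xi-\xi|\geq2\varepsilon$ for all unit vectors $\xi$. The cube $Q=\{0,\ldots,N\}^d$ has at least $N$ edges outside any spanning tree. The corresponding fundamental loops $\gamma_1,\ldots,\gamma_N$, based at $0$, have at most $2|Q|$ edges, and some $\Gamma$-valued connection on $Q$ gives them the holonomies $g_1,\ldots,g_N$.

Call a translate of $Q$ \emph{twisted} if the translated loops satisfy $\max_i|\hol(\gamma_i)\xi-\xi|\geq\varepsilon$ for all unit vectors $\xi$. This event contains a non-empty open set. Its conditional probability, given the connection outside the translate, is thus at least some $\delta>0$.

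Partition $\Z^d$ into cubic \emph{blocks} of side $b=M(N+1)$, each made of $M^d$ disjoint translates of $Q$. Call a block \emph{good} if one of these is twisted, and \emph{bad} otherwise. Any $j$ given blocks are all bad with probability at most $\eta^j$, where $\eta=(1-\delta)^{M^d}$. We fix $M$ so that $4d\,\eta^{1/4}\leq1/2$.

Let $v$ be a $\rho$-untwisted vertex of a good block, with vector $\xi$. Conjugating the loops of a twisted cube by a shortest path from $v$, we find a loop in the block, with at most $\ell=2db+2|Q|$ edges, whose holonomy moves $\xi$ by at least $\varepsilon$. Hence $\rho_e\geq\varepsilon/\ell$ on some edge of the block. Distinct blocks have no edge in common, so that $\sum_{v\in A}m(v)\leq\Mod_h(A)$ for all $A$, where
\[m=m_0=\frac{\varepsilon^2}{\ell^2b^d}\ \text{ on good blocks},\qquad m=0\ \text{ on bad blocks}.\]
Almost surely, infinitely many blocks are good. Then $h$ is fully twisted and $\Mod_h(\Z^d)=\infty$. The equality $\WDLSF=\FDLSF$ follows from Theorem \ref{thm:lattice} if $d\geq3$, and from recurrence if $d=2$.

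\smallskip
$\bullet$ Define $\sigma_0>0$ by $2d(\cosh\sigma_0-1)=m_0/10$. Set $\sigma_e=\sigma_0$ if both endpoints of $e$ lie in good blocks, and $\sigma_e=0$ otherwise. Theorem \ref{thm:decay} applies to this metric, and we estimate $\dist_\sigma$ by a Peierls argument.

Let $j$ be the distance between the blocks of $u$ and $v$ in the lattice of blocks, so that $j\geq\dist(u,v)/b-d$. Consider a path from $u$ to $v$. Erase the loops from the sequence of blocks that it visits, and keep the first $j$ steps. This gives a self-avoiding path of blocks, whose steps are made by distinct edges of the original path. If at most $j/4$ of its blocks are bad, then at least $j/2$ of its steps join two good blocks. A union bound over the paths of blocks and their sets of bad blocks yields
\[\P\big(\dist_\sigma(u,v)<\sigma_0j/2\big)\leq(2d)^j\,2^{j+1}\eta^{j/4}\leq2^{1-j}.\]
Consequently,
\begin{equation}\label{eq:fpp}
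\E\exp(-2\dist_\sigma(u,v))\leq C\exp(-c\dist(u,v)).
\end{equation}
Summing \eqref{eq:fpp} over the four pairs of endpoints of $e$ and $e'$, and using Theorem \ref{thm:decay}, we obtain the bound on $\E\|K_{e,e'}\|$.

\smallskip
$\bullet$ Finally, let $R_v$ be the graph distance from $v$ to the union of the good blocks. By \eqref{eq:basic} and \eqref{eq:hardy}, every section satisfies $|f(v)|\leq(\sqrt{5/m_0}+\sqrt{R_v})\,\En(f)^{1/2}$. By \eqref{eq:diagonal}, this gives
\[\|G_h(v,v)\|\leq10/m_0+2R_v.\]
If $R_v>jb$, then the first $j$ blocks on a coordinate ray from $v$ are bad, so that $\P(R_v>jb)\leq\eta^j$. The second moment of $\|G_h(v,v)\|$ is therefore bounded uniformly in $v$. The bound on $\E\|G_h(u,v)\|$ follows from Theorem \ref{thm:decay}, \eqref{eq:fpp} and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
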